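\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\Ebb}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\title{The partial reconstruction transition for random graphs from neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine when a positive fraction of a random graph can be assembled from the multiset of its rooted neighborhoods. For $G(n,p)$ and radius $1$, the threshold is $np^2=2.7538\ldots$: below it no estimator finds a positive fraction of the edges, and above it more than $63\%$ can be found. For random $d$-regular graphs and every fixed radius $r$, a discontinuous transition occurs when $d^{2r}/n$ crosses the critical mean degree of random $(2r+1)$-XORSAT. For $G(n,p)$ and radius $2$, no positive fraction can be found at $p=n^{-3/4}$, and more than $95\%$ can be found at $p=\frac32n^{-3/4}$. The proof rests on an asymptotic formula for the entropy of the neighborhoods.
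\end{abstract}

\section{Introduction}

How much of a graph is determined by its small pieces? In the shotgun assembly problem of Mossel and Ross~\cite{MR}, the pieces are the subgraphs induced by the balls of radius $r$. Each is rooted at its center and carries no vertex names. Their multiset is the \emph{deck} of the graph.

For $G(n,p)$ and $r\le2$, work since Gaudio and Mossel~\cite{GM} has concerned exact reconstruction. Huang and Tikhomirov~\cite{HT} proved that radius $1$ suffices for $n^{-1/2}(\log n)^C\le p\le c$. Chen~\cite{Chen} recently proved that radius $2$ suffices for $p\ge n^{-3/4}(\log n)^3$. Some logarithmic factor is necessary: by Johnston, Kronenberg, Roberts and Scott~\cite{JKRS}, reconstruction still fails at $p=\frac15n^{-1/2}(\log n)^{1/2}$ and $p=\frac13n^{-3/4}(\log n)^{1/4}$, respectively.

Exact reconstruction fails as soon as two edges can be switched without changing the deck. Its threshold therefore does not tell us when the deck begins to determine the bulk of the graph. We show that this happens earlier, with no logarithmic factor, and discontinuously.

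An \emph{estimator} is a possibly randomized function of the deck that returns a graph $\widehat G$ on $[n]$ with at most $(1+o(1))|E(G)|$ edges. Its \emph{overlap} is
\[
\max_{\pi\in S_n}\frac{|E(G)\cap E(\pi\widehat G)|}{|E(G)|}.
\]
For $k\ge3$, define $z_k>0$ and $\lambda_k$ by
\begin{equation}\label{eq:threshold}
\frac{z_k(1-e^{-z_k})}{1-(1+z_k)e^{-z_k}}=k,\qquad
\lambda_k=\frac{z_k}{(1-e^{-z_k})^{k-1}}.
\end{equation}
Thus $\lambda_3\approx2.7538$ and $\lambda_5\approx4.9622$. For $\lambda>\lambda_k$, let $z$ be the largest solution of $z=\lambda(1-e^{-z})^{k-1}$, and put
\[
\alpha=\alpha(\lambda)=1-e^{-z},\qquad \beta=\beta(\lambda)=1-(1+z)e^{-z}.
\]

\begin{theorem}\label{thm:main}
Fix $r\ge1$ and $\lambda>0$, put $k=2r+1$, and suppose that $d^{2r}/n\to\lambda$. Let $G$ be a uniformly random $d$-regular graph on $[n]$, or let $r=1$ and $G\sim G(n,d/n)$.
\begin{enumerate}[label=(\roman*)]
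\item If $\lambda<\lambda_k$, every estimator has overlap $o(1)$ with high probability.
\item If $\lambda>\lambda_k$, some estimator has overlap at least $\beta-o(1)$ with high probability, and every estimator has overlap at most $\alpha+o(1)$ with high probability.
\end{enumerate}
\end{theorem}

As $\lambda\downarrow\lambda_k$, the pair $(\beta,\alpha)$ tends to about $(0.633,0.883)$ for $r=1$ and $(0.952,0.992)$ for $r=2$. Both quantities increase to $1$ as $\lambda\to\infty$.

In $G(n,p)$, a ball of radius $2$ also displays the degrees of the neighbors of its root. In this case we locate the transition up to a factor of $3/2$.

\begin{theorem}\label{thm:two}
Let $r=2$, $k=5$ and $G\sim G(n,cn^{-3/4})$, where $c>0$ is fixed.
\begin{enumerate}[label=(\roman*)]
\item If $c\le1$, every estimator has overlap $o(1)$ with high probability.
\item If $c>\lambda_5^{1/4}\approx1.4925$, some estimator has overlap at least $\beta(c^4)-o(1)>0.95$ with high probability.
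\end{enumerate}
\end{theorem}

Our estimator is a sample from a posterior distribution, and we do not know how to compute it efficiently. We also leave open the exact constant in Theorem~\ref{thm:two} and the optimal overlap within $[\beta,\alpha]$.

\subsection{Related work}

\paragraph{Shotgun assembly.}
For bounded average degree, the radius needed for exact reconstruction was found in~\cite{DJM} for Erd\H os--R\'enyi graphs and in~\cite{HMSZZ} for regular graphs. The non-reconstruction proofs in~\cite{GM,HT} compare the number of graphs with the number of decks. Such an upper bound on the entropy of the deck gives many assemblies, but does not prevent them from sharing many edges. We need a matching lower bound. Our description of an assembly as a pairing of half-edges, constrained by the short cycles through each vertex, follows~\cite{Chen}; see also~\cite{HT}.

\paragraph{Partial recovery.}
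In random graph matching, the thresholds for exact and partial recovery are known separately~\cite{WXY,DD}. We know of no earlier partial recovery threshold for shotgun assembly of random graphs.

\paragraph{Sparse linear systems.}
The number $\lambda_k/k$ is the satisfiability threshold of random $k$-XORSAT~\cite{DM,PS}. The constant $\lambda_k$ also marks the homological transition of random simplicial complexes~\cite{LP}, and a related orientability threshold governs generic rigidity~\cite{Peled}. Here it enters through the matching formula of Bordenave, Lelarge and Salez~\cite{BLS}. We also use the idea of removing correlations by revealing a small random set of variables. This is the pinning method of Montanari~\cite{Mon}, developed for inference and for random linear equations in~\cite{CKPZ,ACGM}.

\subsection{Proof overview}

The ball at $v$ shows which pairs of half-edges at $v$ lie on a common $k$-cycle. We call these pairs \emph{corners}. The $k$ corners of one cycle carry at most as much information as one edge, so a cycle resembles an equation in its $k$ edges. Unlike the equations of XORSAT, the cycles are not sampled independently. They are functions of the graph, whose entropy is too small for a direct union bound over pairings.

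Theorem~\ref{thm:entropy} shows that the cycles are nevertheless as informative as generic equations. Given a matching of cycles to their edges, we replace the matched edges by the corners of their cycles, in small batches, and prove that no entropy is lost. This determines the entropy of the corners, also in the presence of revealed edges. The upper bounds on the overlap follow.

Small conditional entropy does not exclude a few entirely different assemblies. To exclude them, we first use the entropy formula to show that the ends of almost every edge in the core of one assembly are close in another. We then count the dimension of the space spanned by short cycles in the union of the two assemblies. Above $\lambda_k$, this forces them to agree on almost all of the core.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects preliminaries, whose proofs are in Appendix~\ref{app}. Section~\ref{sec:entropy} proves the entropy formula. Section~\ref{sec:upper} bounds the overlap from above, and Section~\ref{sec:rigidity} recovers the core.

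\section{Preliminaries}\label{sec:prelim}

Fix $r$, $k=2r+1$ and $\lambda\neq\lambda_k$, and let $d^{k-1}/n\to\lambda$. Unless stated otherwise, $G$ is either $G(n,d/n)$ or the random $d$-regular graph, with no restriction on $r$. Put
\[
m=nd/2\asymp d^k,\qquad L=\log m.
\]
We write $H$ for Shannon entropy, $I$ for mutual information, and $a\lesssim b$ for $a\le b+o(mL)$. A \emph{$\mu$-sample} of a set contains each element with probability $\mu$, independently of all else. Implicit constants may depend on $k$ and $\lambda$. Errors $O(m)$ in entropies may also depend on other fixed parameters.

\subsection{Geometry of the random graph}

Let $\cC$ be the set of $k$-cycles of $G$, regarded as sets of edges. The \emph{incidence graph} joins each $k$-cycle to its edges. Let $\mathbb T$ be the random incidence tree, rooted at an edge, in which each edge has $\operatorname{Poisson}(\lambda)$ child cycles and each cycle has $k-1$ child edges.

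\begin{lemma}\label{lem:geometry}
The following hold with high probability.
\begin{enumerate}[label=(\alph*)]
\item All degrees are within $\sqrt d\log n$ of $d$, and $|\cC|=(\lambda/k+o(1))m$.
\item Any two vertices are joined by at most $n^{o(1)}$ paths of length at most $k-1$.
\item The incidence graph, rooted at a uniform edge, converges locally to $\mathbb T$. For all but $o(m)$ edges $e$, distinct $k$-cycles through $e$ share no vertex outside $e$.
\end{enumerate}
\end{lemma}

From now on we condition on this event, which is invariant under relabelling. An edge $e$ is \emph{$J$-tame} if distinct $k$-cycles through $e$ share no vertex outside $e$, and each edge of these cycles lies on at most $J$ members of $\cC$. The limiting fraction of $J$-tame edges tends to $1$ as $J\to\infty$.

\begin{lemma}\label{lem:false}
The expected number of the following configurations is $O(m)$: cycles $C,C',C''\in\cC$, distinct vertices $v$ on $C$, $w$ on $C'$ and $y$ on both, and a path $P$ of length $k-1$ from $v$ to $w$ avoiding $y$, such that $C''$ contains an edge of $P$ and a second edge of $C\cup C'\cup P$.
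\end{lemma}

\subsection{Ports and corners}

A \emph{port} is a pair $(v,i)$ with $v\in[n]$ and $1\le i\le2d$. Let $\Omega$ be the set of pairs of ports at distinct vertices, so that $|\Omega|=O(m^2)$. Number the edges at each vertex $v$ by $1,\dots,\deg v$, uniformly at random. This turns $E(G)$ into a matching $X\subseteq\Omega$, whose elements we still call edges.

A \emph{corner} is a pair of distinct ports at one vertex. Each $k$-cycle uses $k$ corners. For $\cT\subseteq\cC$, let $D(\cT)$ be the set of corners used by $\cT$, and put $D=D(\cC)$. This set does not record which corners belong to the same cycle. Let $\Gamma$ be the graph on ports with edge set $X\cup D$. Each $C\in\cC$ gives a $2k$-cycle $\partial C$ in $\Gamma$. Finally, let $\Lambda$ label each used port with the degree of the vertex at the other end of its edge.

\begin{lemma}\label{lem:deck}
We have $H(X)\gtrsim mL$. In the models of Theorem~\ref{thm:main}, the deck has entropy $O(n\log n)$ given $D$. In the model of Theorem~\ref{thm:two}, it has entropy $O(n\log n)$ given $(D,\Lambda)$.
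\end{lemma}

Let $A$ be a random subset of a finite set, and let $q\ge0$ be a weight function determined by a random variable $Z$. Gibbs' inequality, applied to the distribution $A\mapsto\prod_{f\in A}q(f)/\prod_f(1+q(f))$, gives
\begin{equation}\label{eq:code}
H(A\mid Z)\le\Ebb\sum_{f\in A}\log\frac1{q(f)}+\Ebb\sum_fq(f).
\end{equation}
We use three consequences repeatedly. The random sets in them may depend on $X$ and on further randomness in any way.
\begin{enumerate}[label=(E\arabic*)]
\item A random $A\subseteq\Omega$ has $H(A)\lesssim L\,\Ebb|A|$. A random set $A$ of corners has $H(A)\lesssim(L/k)\,\Ebb|A|$. Take $q=1/m$ and $q=m^{-1/k}$, respectively.
\item Specifying $O(m)$ elements of a known set of expected size $m^{1+o(1)}$ costs entropy $o(mL)$. By Lemma~\ref{lem:geometry}(b), $\Gamma$ has at most $m^{1+o(1)}$ paths of length at most $2k$. Hence $O(m)$ such paths cost $o(mL)$ once a subset of $X\cup D$ containing them is known.
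\item If $A_1,A_2\subseteq X$ are disjoint, then $H(A_1\mid A_2)=L\,\Ebb|A_1|+o(mL)$. This follows from $H(X)\gtrsim mL$ and (E1), applied to $A_1$, $A_2$ and the rest of $X$.
\end{enumerate}

\subsection{Frozen edges and the core}

Put $\alpha=0$ when $\lambda<\lambda_k$, and define
\[
\Phi_\mu(x)=(1-\mu)e^{-\lambda x^{k-1}}-\frac\lambda k\bigl(1-x^k-k(1-x)x^{k-1}\bigr),
\qquad \phi(\lambda)=\max_{[0,1]}\Phi_0 .
\]

\begin{lemma}\label{lem:matching}
\begin{enumerate}[label=(\alph*)]
\item Let $R$ be a $\mu$-sample of $X$, where $0\le\mu<1$. With high probability, a maximum matching between $\cC$ and $X\setminus R$ in the incidence graph leaves $(\max_{[\mu,1]}\Phi_\mu+o(1))m$ edges of $X\setminus R$ unmatched.
\item The unique maximizer of $\Phi_0$ is $\alpha$.
\item For $\lambda>\lambda_k$, the function $\phi$ is smooth, $\phi'(\lambda)=-(1-\alpha^k)/k$, and $(k-1)\lambda(1-\alpha)<1$.
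\end{enumerate}
\end{lemma}

Every $C\in\cC$ is a \emph{$0$-witness} for each of its edges. It is a \emph{$(j+1)$-witness} for $e\in C$ if every other edge of $C$ has a $j$-witness different from $C$. A \emph{witness} is a $j$-witness with $j=j(n)\to\infty$ sufficiently slowly; on $\mathbb T$ we take $j=\infty$. For $\lambda>\lambda_k$, an edge is \emph{frozen} if it has a witness, and is a \emph{core edge} if it has two. A \emph{core cycle} is a $k$-cycle of core edges. Let $F$ be the set of frozen edges, and put $F=\varnothing$ for $\lambda<\lambda_k$.

For $\lambda>\lambda_k$, the number of witnesses of the root of $\mathbb T$ is $\operatorname{Poisson}(z)$. Thus frozen edges and core edges have densities $\alpha$ and $\beta$. On $\mathbb T$, a cycle lies inside $F$ exactly when at least $k-1$ of its edges have another witness. It is a core cycle exactly when all $k$ do, which has probability $\alpha^k$. Hence, on either side of $\lambda_k$,
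\begin{equation}\label{eq:cover}
|F|+|\{C\in\cC:C\not\subseteq F\}|=(1-\phi(\lambda)+o(1))m.
\end{equation}
These statements also hold for a $\theta$-sample $\cC_\theta$ of $\cC$, with $\theta\lambda$ in place of $\lambda$. We write $F_\theta$ for its frozen set.

\section{The entropy of the corners}\label{sec:entropy}

\begin{theorem}\label{thm:entropy}
Let $A\subseteq X$ and $\cT\subseteq\cC$ be arbitrary random sets. Suppose that the cycles $C\in\cT$ are assigned distinct edges $e(C)\in C\setminus A$. Then
\[
H(A,D(\cT))\gtrsim L\,\Ebb(|A|+|\cT|).
\]
\end{theorem}

\begin{corollary}\label{cor:entropy}
We have $H(D)=(1-\phi(\lambda)+o(1))mL$ and $H(F\mid D)\lesssim0$. Likewise, $H(F_\theta\mid D(\cC_\theta))\lesssim0$ when $\theta\lambda>\lambda_k$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:entropy} and Lemma~\ref{lem:matching}(a) give $H(D)\gtrsim(1-\phi)mL$. To describe $(F,D)$, it suffices to give $F$ and the corners of the cycles not contained in $F$. By (E1) and~\eqref{eq:cover}, $H(F,D)\lesssim(1-\phi)mL$. The same proof applies to $\cC_\theta$.
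\end{proof}

\subsection{Decoupling}

The next lemma says that the paths joining the ends of a removed edge are nearly independent, given any information about the remaining graph.

\begin{lemma}\label{lem:decouple}
Fix $J$ and $\eps,\rho\in(0,1/2)$. Let $W\subseteq X$ be a random set of $J$-tame edges, put $X_0=X\setminus W$, and let $V$ satisfy $H(V\mid X_0)\lesssim0$. For $e\in\Omega$, let $K_e$ be the set of edges on paths of length $k-1$ in $X_0$ between the two vertices of $e$. Let $\Sigma$ be a $\mu$-sample and $\Theta$ a $\rho$-sample of $\Omega$, and put
\[
B=W\cap\Theta,\qquad K=\bigcup_{e\in B}K_e,\qquad Y_0=(V,\Sigma,X_0\cap\Sigma).
\]
There is a function $\xi\ge0$ with $\int_\eps^{2\eps}\xi(\mu)\,d\mu\lesssim O_J(\rho^2mL)$ such that, for every $\mu\in[\eps,2\eps]$ and every random partition $K=S\sqcup S'$,
\[
I(S;B,S'\mid Y_0)\le\xi(\mu).
\]
\end{lemma}

\begin{proof}
Let $U_e=K_e$ if $e\in W$, and $U_e=\bot$ otherwise. Put $Z=(\Theta,(U_e)_{e\in\Theta})$. Since $Z$ is determined by $(\Theta,B,K)$, we have $H(Z\mid\Theta)\lesssim O_J(\rho mL)$. For $f\in X_0$ and a fixed set $\sigma\subseteq\Omega$, define
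\[
h_0(f,\sigma)=-\log\Pbb(f\in X_0\mid V,X_0\cap\sigma),\qquad
h_1(f,\sigma)=-\log\Pbb(f\in X_0\mid V,Z,X_0\cap\sigma).
\]
Write $\bar h_i=\min(h_i,2L)$. All errors below are uniform in $\mu\in[\eps,2\eps]$.

\smallskip\noindent\emph{Step 1: $Z$ says little about a typical edge of $X_0$.}
Differentiating the product measure of $\Sigma$ gives
\[
\frac{d}{d\mu}I(Z;X_0\cap\Sigma\mid V,\Sigma)
\ge\sum_{f\in\Omega}I(Z;\one_{f\in X_0}\mid Y_0)
\ge\Ebb\sum_{f\in X_0}\bigl(h_0(f,\Sigma)-h_1(f,\Sigma)\bigr).
\]
The last inequality discards the contribution of $f\notin X_0$, which is nonnegative because $x\log(x/y)\ge x-y$. The negative parts of the summands have total expectation at most $\Ebb|X_0|$, because $x\log_+(y/x)\le y$. Therefore $\xi_1(\mu)=\Ebb\sum_{f\in X_0}(h_0(f,\Sigma)-h_1(f,\Sigma))_+$ satisfies
\begin{equation}\label{eq:pin}
\int_0^1\xi_1(\mu)\,d\mu\le H(Z\mid\Theta)+O(m)\lesssim O_J(\rho mL).
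\end{equation}

\noindent\emph{Step 2: the removed edges are unpredictable.}
By (E3), $H(W\mid X_0,V,Z)\gtrsim L\,\Ebb|W|-O_J(\rho mL)$. Applying~\eqref{eq:code} with $w(e)=\Pbb(e\in W\mid X_0,V,Z)$, we get
\begin{equation}\label{eq:fresh}
\Ebb\sum_{e\in W}\log\frac1{w(e)}\gtrsim L\,\Ebb|W|-O_J(\rho mL).
\end{equation}
Suppose that $\Omega'\subseteq\Omega$ is determined by $(X_0,V,Z)$ and $|\Omega'|\le m^2/\sqrt d$. The weights $\sqrt d/m$ on $\Omega'$ and $1/m$ elsewhere similarly give
\begin{equation}\label{eq:avoid}
\Ebb|W\cap\Omega'|\le O_J(\rho m)+o(m).
\end{equation}

\noindent\emph{Step 3: reduction to one removed edge.}
By the chain rule, and since conditioning reduces entropy,
\begin{equation}\label{eq:chain}
H(B,K\mid Y_0)\ge H(Z\mid\Theta,Y_0)\ge\rho\sum_{e\in\Omega}H(U_e\mid Y_0,Z).
\end{equation}
Fix $e$. For a set $T\subseteq\Omega$, put
\[
\pi_T=\Pbb(U_e=T\mid Y_0,Z)=\Ebb[w(e)\one_{K_e=T}\mid Y_0,Z],\qquad q_T=\Pbb(T\subseteq X_0\mid Y_0,Z).
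\]
Jensen's inequality for $x\log x$, conditional on $T\subseteq X_0$, gives
\[
\pi_T\log(\pi_T/q_T)\le\Ebb[\one_{K_e=T}\,w(e)\log w(e)\mid Y_0,Z].
\]
Sum over $T$, and expand $q_T$ as a product of conditional probabilities in a fixed order of $\Omega$. Writing $K_e^{<f}$ for the elements of $K_e$ before $f$, we obtain
\begin{equation}\label{eq:single}
H(U_e\mid Y_0,Z)\ge\Ebb\,\one_{e\in W}\Bigl(\log\frac1{w(e)}+\sum_{f\in K_e}h_1(f,\Sigma\cup K_e^{<f})\Bigr).
\end{equation}

\noindent\emph{Step 4: the sets $K_e^{<f}$ can be omitted.}
Fix $(X_0,V,Z)$ and $f\in X_0$. Call $T\subseteq X_0\setminus\{f\}$ \emph{influential} if $|T|\le kJ$ and
\[
\Ebb_\Sigma\,\bar h_1(f,\Sigma\cup T)<\Ebb_\Sigma\,\bar h_1(f,\Sigma)-1.
\]
For disjoint sets $T$, the indicators $\one_{T\subseteq\Sigma}$ are independent. By Bessel's inequality, a family of disjoint influential sets has at most $4L^2\eps^{-kJ}$ members. The union $N_f$ of a maximal such family has size $n^{o(1)}$ and meets every influential set.

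Let $\Omega'$ consist of the $e\in\Omega$ for which some $f\in X_0$ and $f'\in N_f$ lie on one path, or on two internally disjoint paths, of length $k-1$ in $X_0$ between the vertices of $e$. Two given distinct edges lie on $O(d^{k-3})$ paths of length $k-1$. They also lie on at most $n^{o(1)}d^{k-3}$ cycles of length $2k-2$. Indeed, the two remaining arcs have total length $2k-4$, and by Lemma~\ref{lem:geometry} an arc of length $l$ with given ends can be chosen in at most $n^{o(1)}d^{(l-k+1)_+}$ ways. Allowing $O(d^2)$ choices of ports, we get $|\Omega'|\le m^2d^{-1+o(1)}$, so~\eqref{eq:avoid} applies.

For $e\in W\setminus\Omega'$ and $f\in K_e$, tameness shows that $K_e^{<f}$ misses $N_f$, so it is not influential. Each $f$ lies in at most $kJ$ of the sets $K_e$ with $e\in W$. Thus~\eqref{eq:fresh}--\eqref{eq:single} give
\[
H(B,K\mid Y_0)\gtrsim\rho\,\Ebb\sum_{e\in W}\Bigl(L+\sum_{f\in K_e}\bar h_0(f,\Sigma)\Bigr)-\rho kJ\xi_1(\mu)-O_J(\rho^2mL).
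\]
The summands do not involve $\Theta$, so the first term is at least
\[
L\,\Ebb|B|+\Ebb\sum_{f\in K}\bar h_0(f,\Sigma).
\]
Up to $O(m)$, this is also an upper bound for $H(B)+H(S\mid Y_0)+H(S'\mid Y_0)$, by~\eqref{eq:code} with $q(f)=\max\{\Pbb(f\in X_0\mid Y_0),m^{-2}\}$. Since $(B,S,S')$ determines $(B,K)$, the lemma follows from~\eqref{eq:pin}.
\end{proof}

\subsection{Replacing edges by corners}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
We may assume that every $e(C)$ is $J$-tame, by discarding the other cycles and finally letting $J\to\infty$. Fix a small $\eps>0$ and a large integer $M$, and put $\delta=(1-\eps)/M$. Independently give each $C\in\cT$ the label $*$ with probability $\eps$, and each label $i\in[M]$ with probability $\delta$. Let $B_*,B_1,\dots,B_M$ be the corresponding sets of assigned edges. Let $\cT_i$ consist of the cycles with label $i$ that avoid $B_*$. For a $\mu$-sample $\Sigma$ of $\Omega$, with $\mu\in[\eps,2\eps]$, put $R=(\Sigma,(X\setminus B_*)\cap\Sigma)$ and
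\[
H_i=H\bigl(A,D(\cT_1),\dots,D(\cT_i),B_{i+1},\dots,B_M\mid R\bigr).
\]
By (E1)--(E3),
\begin{equation}\label{eq:ends}
H_0\gtrsim L\,\Ebb(|A|+|\cT|)-O(\eps mL),\qquad H_M\lesssim H(A,D(\cT)).
\end{equation}

Fix $i$, and write $B=B_i$ and $Y=(A,(D(\cT_j))_{j<i},(B_j)_{j>i},R)$. Then
\[
H_i-H_{i-1}=H(D(\cT_i)\mid Y)-H(B\mid Y).
\]
Put $W=B_*\cup B$ and $X_0=X\setminus W$. Let $V=(A,(D(\cT_j^0))_{j<i},(B_j)_{j>i})$, where $\cT_j^0$ consists of the cycles of $\cT_j$ that avoid $W$. Given $(X,W,V)$, the set $B$ is a $\rho$-sample of $W$, where $\rho=\delta/(\eps+\delta)$. By (E2), $H(V\mid X_0)\lesssim0$. Hence Lemma~\ref{lem:decouple} applies; call its error function $\xi_i$. Note that $H(Y_0\mid Y)\lesssim0$, again by (E2).

Let $\cB\subseteq\cT_i$ consist of the cycles $C$ with $C\cap W=\{e(C)\}$. Then
\begin{equation}\label{eq:loss}
\Ebb|\cB|\ge\Ebb|B|-O((\eps+\delta)\delta m).
\end{equation}
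Put $S=\bigcup_{C\in\cB}(C\setminus\{e(C)\})$ and $S'=K\setminus S$.

Call a $k$-cycle through $e\in B$ exceptional if it shares an edge with a cycle of label $i$ other than the one assigned to $e$. By tameness, the expected number of exceptional cycles is $O_J(\delta^2m)$. Every other cycle of $\cT_j\setminus\cT_j^0$, $j<i$, lies in $B\cup S'$. Hence $H(Y\mid Y_0,B,S')\lesssim O_J(\delta^2mL)$, and Lemma~\ref{lem:decouple} yields
\[
I(S;Y\mid Y_0,B)\lesssim\Delta_i,\qquad\text{where }\Delta_i=\xi_i(\mu)+O_J(\delta^2mL).
\]
Since $H(D(\cB)\mid B,S)\lesssim0$, it follows that $I(D(\cB);Y\mid Y_0)\lesssim I(B;Y\mid Y_0)+\Delta_i$. Expanding both sides and using $H(Y_0\mid Y)\lesssim0$, we get
\begin{equation}\label{eq:compare}
H(D(\cB)\mid Y)-H(B\mid Y)\gtrsim H(D(\cB)\mid Y_0)-H(B\mid Y_0)-\Delta_i.
\end{equation}

For $C\in\cB$, the path $\partial C-e(C)$ lies in $X_0\cup D(\cB)$, and its two ends form $e(C)$. By (E2) and (E3),
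\[
H(D(\cB)\mid Y_0)\gtrsim H(D(\cB)\mid X_0)\gtrsim H(e(\cB)\mid X_0)\gtrsim L\,\Ebb|\cB|.
\]
Also $H(B\mid Y_0)\lesssim L\,\Ebb|B|$ and $D(\cB)\subseteq D(\cT_i)$. Thus~\eqref{eq:loss} and~\eqref{eq:compare} give
\[
H_i-H_{i-1}\gtrsim-O((\eps+\delta)\delta mL)-\Delta_i .
\]
Choose $\mu\in[\eps,2\eps]$ with $\sum_i\xi_i(\mu)\lesssim O_J(M\rho^2mL/\eps)=O_J(\delta\eps^{-3}mL)$. Summing over $i$, we obtain $H_M\gtrsim H_0-O(\eps mL)-O_J(\delta\eps^{-3}mL)$. Now use~\eqref{eq:ends}, and let $n\to\infty$, $M\to\infty$ and $\eps\to0$ in this order.
\end{proof}

\section{Upper bounds on the overlap}\label{sec:upper}

Fix an estimator. By fixing its random seed, we may assume that it is deterministic. Let $\widehat X\subseteq\Omega$ consist of all pairs of ports lying over edges of its optimally relabelled output. Then $|\widehat X|=O(md^2)$, and the overlap is $|X\cap\widehat X|/|X|$. The relabelling has entropy at most $n\log n=o(m)$. Let $R$ be a $\mu$-sample of $X$. We show that a successful estimator would compress $R$ too well.

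\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:entropy} with $A=R$ and a maximum matching between $\cC$ and $X\setminus R$. It gives $H(R,D)\gtrsim(1-\max_{[0,1]}\Phi_\mu)mL$. Since $\alpha$ is the unique maximizer of $\Phi_0$, we have $\max_{[0,1]}\Phi_\mu=\phi-\mu(1-\alpha)+o(\mu)$ as $\mu\to0$. By Corollary~\ref{cor:entropy},
\[
H(R\mid D)\gtrsim\bigl(\mu(1-\alpha)-o(\mu)\bigr)mL.
\]
On the other hand, $H(F,\widehat X\mid D)\lesssim0$ by Corollary~\ref{cor:entropy} and Lemma~\ref{lem:deck}. Use~\eqref{eq:code} with weight $1$ on $F$, weight $d^{-2}$ on $\widehat X\setminus F$ and weight $1/m$ elsewhere. This gives
\[
H(R\mid D)\lesssim\mu L\bigl((1-\alpha)m-(1-2/k)\,\Ebb|(X\cap\widehat X)\setminus F|\bigr).
\]
Letting $n\to\infty$ and then $\mu\to0$, we get $\Ebb|(X\cap\widehat X)\setminus F|=o(m)$. Since $|F|=(\alpha+o(1))m$, both upper bounds follow.
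\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}(i)]
Here $k=5$ and $\lambda=c^4\le1$. We peel $\cC$ in rounds. In each round, remove every $5$-cycle that has two disjoint edges outside $R$ lying on no other remaining $5$-cycle. Call two such edges its \emph{private} edges.

We first bound the number of surviving cycles. If each edge of a $4$-path is blocked independently with probability $x$, the probability that no two disjoint edges are unblocked is $3x^2-2x^3$. Hence the probability that an edge of $\mathbb T$ lies in $R$, or has a child cycle surviving $j$ rounds, is at most $x_j$, where
\[
x_0=1,\qquad x_{j+1}=1-(1-\mu)\exp\{-\lambda(3x_j^2-2x_j^3)\}.
\]
Since $3x^2-2x^3\le0.9(x+x^2/2)\le-0.9\log(1-x)$, the limit of $x_j$ is $O(\mu)$. A surviving $5$-cycle has at least three blocked edges. So after a sufficiently large fixed number of rounds, the expected number of removed cycles is $t\ge(\lambda/5-O(\mu^3))m$.

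Given any bounded set of present edges, the degrees of $j$ specified vertices equal those of $j$ other specified vertices with probability $O(d^{-j/2})$. This follows by exposing last the edges from the first $j$ vertices to all unspecified vertices. Consequently, the expected number of pairs in $\Omega$ consistent with $\Lambda$ is $O(m^2/d)=O(md^4)$. By~\eqref{eq:code}, an edge therefore costs at most $4L/5$ given $\Lambda$.

Now describe $X$ given $(D,\Lambda,R)$. First give all edges that are neither private nor in $R$. Then treat the rounds in reverse order. For a cycle $C$ of the current round, its three other edges are already known. Deleting the private edges from $\partial C$ leaves two paths, and by (E2) all these paths can be listed at cost $o(mL)$. Each of the two paths displays the degrees of the four ends of the private edges, two directly and two through $\Lambda$. The expected number of pairs of listed paths displaying the same four degrees is $O(md+m^2d^{-2})=O(md^3)$, where the first term counts intersecting pairs of $5$-cycles. So pairing the paths costs $3L/5$ per cycle. Altogether,
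\[
H(X\mid D,\Lambda,R)\lesssim\tfrac45L\bigl((1-\mu)m-2t\bigr)+\tfrac35Lt=\tfrac45(1-\mu)mL-tL.
\]
We have $H(D)\lesssim\lambda mL/5$. Also $H(\Lambda)\lesssim mL/5$, since there are $(2+o(1))m$ labels with $O(\sqrt d\log n)$ possible values. As $H(X)\gtrsim mL$, it follows that
\[
H(R\mid D,\Lambda)\gtrsim\bigl(\tfrac45\mu-O(\mu^3)\bigr)mL.
\]
By Lemma~\ref{lem:deck}, $H(\widehat X\mid D,\Lambda)\lesssim0$. The weights $d^{-2}$ on $\widehat X$ and $d^{-4}$ on the other consistent pairs give
\[
H(R\mid D,\Lambda)\lesssim\mu L\bigl(\tfrac45m-\tfrac25\Ebb|X\cap\widehat X|\bigr).
\]
Letting $\mu\to0$ shows that $\Ebb|X\cap\widehat X|=o(m)$.
\end{proof}

\section{Rigidity of the core}\label{sec:rigidity}

In this section $\lambda>\lambda_k$. Let $X'$ be a conditionally independent copy of $X$ given $D$. Primes denote objects defined from $X'$; in particular, $\Gamma'$ has edge set $X'\cup D$.

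\begin{theorem}\label{thm:core}
With high probability, all but $o(m)$ core edges of $X$ belong to $X'$.
\end{theorem}

This proves the remaining parts of Theorems~\ref{thm:main} and~\ref{thm:two}. Every $k$-cycle through a vertex lies in its ball of radius $r$. So by ordering the balls and numbering the edges at their roots at random, we obtain the set $D$ of a randomly relabelled copy of $G$. The estimator samples $X'$ and returns its underlying graph.

\subsection{The ends of a core edge stay close}

\begin{proposition}\label{prop:near}
Let $\omega\to\infty$. The expected number of core edges of $X$ whose two ports are at distance greater than $\omega$ in $\Gamma'$ is $o(m)$.
\end{proposition}

\begin{proof}
Call such edges \emph{far}, and suppose that their expected number is of order $m$ along a subsequence. We find two families of corners that are independent according to $X'$ and dependent according to $X$.

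Take independent $\theta$-samples $\cC_\theta$ and $\cC'_\theta$, with $\theta<1$ close to $1$. Call $e\in X$ \emph{robust} if it is $J$-tame and lies on two cycles $C_1,C_2\in\cC$ such that every other edge of $C_i$ has a witness in $\cC_\theta$ different from $C_i$. On $\mathbb T$, robust edges are core edges, and their density tends to $\beta$ as $\theta\to1$ and $J\to\infty$. Fix $\theta$ and $J$ so that the expected number of far robust edges has order $m$.

Group $\cC'$ into \emph{clusters} by joining cycles that share an edge outside $F'_\theta$. On $\mathbb T$, the edges without a witnessing child in the sample form a branching process of mean $(k-1)\lambda(1-\alpha(\theta\lambda))$. By Lemma~\ref{lem:matching}(c), we may assume that this is less than $1$. So all but $o(m)$ cycles of $\cC'$ lie in clusters of size at most $\omega/(2k)$. Color the clusters red or blue independently and uniformly. Give each corner the color of a cycle of $\cC'$ using it; by Lemma~\ref{lem:geometry}, this cycle is unique for all but $o(m)$ corners.

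Apart from $o(m)$ exceptions, each far robust edge $e$ has the following properties with probability bounded away from zero:
\begin{enumerate}[label=(\arabic*)]
\item no cycle through $e$ belongs to $\cC_\theta$;
\item no cycle of $\cC'_\theta$ shares a corner with a cycle of $\cC$ through $e$;
\item the corners of $C_1$ at the two ends of $e$ have different colors.
\end{enumerate}
Indeed, (1) and (2) concern boundedly many cycles, whose sampling does not affect the robustness of $e$ on a tree. The corners in (3) lie in different clusters because $e$ is far.

Orient $e$ and index the $2k$ corners of $C_1,C_2$ by their positions. Keeping a most frequent color pattern, we obtain a random set $B$ of edges with these properties and a common deterministic pattern, such that $b=\Ebb|B|$ has order $m$. Let $U_a$ be the set of corners in position $a$. Let $U^{\rm red}$ and $U^{\rm blue}$ be the tuples of these sets of each color. Put $X_0=X\setminus B$, and let $D_0$ be the set of corners of the $k$-cycles in $X_0$. By (1) and (2), $D_0$ contains $D(\cC_\theta)$ and $D(\cC'_\theta)$. Corollary~\ref{cor:entropy} therefore gives
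\begin{equation}\label{eq:known}
H(F_\theta,F'_\theta\mid D_0)\lesssim0.
\end{equation}

\noindent\emph{The view from $X'$.}
The edges outside $F'_\theta$ on red cycles, and those on blue cycles, form disjoint subsets of $X'$. By (E3), their mutual information given $F'_\theta$ is $o(mL)$. Together with $F'_\theta$, each subset determines the corners of its color in $D_0$ and in the sets $U_a$, up to entropy $o(mL)$. Conditioning on the red and blue parts of $D_0$ and using~\eqref{eq:known}, we get
\begin{equation}\label{eq:indep}
I(U^{\rm red};U^{\rm blue}\mid D_0)\lesssim0.
\end{equation}

\noindent\emph{The view from $X$.}
For $e\in B$, the paths $C_1-e$ and $C_2-e$ lie in $F_\theta$, and $F_\theta\subseteq X_0$ by (1). Hence~\eqref{eq:known} gives
\begin{equation}\label{eq:joint}
H(U^{\rm red},U^{\rm blue}\mid D_0)\lesssim H(B)\lesssim bL.
\end{equation}
A position is \emph{inner} if it is not at an end of $e$. A \emph{basis} consists either of all positions of one $C_i$, or of all positions of $C_1$ except an inner one, together with one position of $C_2$. We claim that
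\begin{equation}\label{eq:basis}
H(B\mid X_0,(U_a)_{a\in\cI})\lesssim0\qquad\text{for every basis }\cI.
\end{equation}
For the first kind, this is (E2). For the second kind, deleting $e$ and the omitted corner from $\partial C_1$ leaves two paths, and (E2) lets us list all these paths. Call $\{s,s'\}\in\Omega$ a candidate if two conditions hold. First, listed paths starting at $s$ and $s'$ end at a common vertex $y$. Second, some path of length $k-1$ in $X_0$ avoiding $y$ would close with $\{s,s'\}$ a cycle whose corner in the chosen position $a$ of $C_2$ lies in $U_a$. Every edge of $B$ is a candidate. Each candidate yields a configuration as in Lemma~\ref{lem:false}, where $C,C'$ are the cycles of the listed paths and $C''$ uses the corner in $U_a$. Each configuration yields $O(1)$ candidates. So the expected number of candidates is $O(m)$, which proves~\eqref{eq:basis}.

By~\eqref{eq:basis} and (E3), the $k$ sets of a basis have joint entropy $\gtrsim bL$ given $X_0$. Each has entropy $\lesssim bL/k$. Thus any $j$ of them have joint entropy $\gtrsim jbL/k$ given $X_0$, and hence given $D_0$.

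There are a red subset of a basis and a blue subset of a basis with total size $k+1$. If some position of $C_2$ differs in color from some inner position of $C_1$, add it to the positions of $C_1$ and split them by color. Otherwise $C_2$ is monochromatic, and we take its $k$ positions and, by (3), one position of the other color. With~\eqref{eq:joint}, this gives $I(U^{\rm red};U^{\rm blue}\mid D_0)\gtrsim bL/k$, contradicting~\eqref{eq:indep}.
\end{proof}

\subsection{From closeness to equality}

For a set $S$ of core edges, let $t(S)$ be the number of core cycles that meet $S$.

\begin{lemma}\label{lem:expand}
There is $c>0$ such that, with high probability, $t(S)-|S|\ge c|S|^2/m-o(m)$ uniformly over all sets $S$ of core edges.
\end{lemma}

\begin{proof}
Let $S^+$ be the union of $S$ and all non-core edges. It has $(1-\beta+o(1))m+|S|$ elements and meets $(\lambda(1-\alpha^k)/k+o(1))m+t(S)$ cycles of $\cC$. The size of $S^+$, minus the number of cycles of $\cC_\theta$ meeting it, is at most the number of edges missed by a maximum matching between $\cC_\theta$ and $X$. Averaging over the sample gives
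\[
|S|-\theta t(S)\le\Bigl(\phi(\theta\lambda)-(1-\beta)+\theta\frac\lambda k(1-\alpha^k)+o(1)\Bigr)m.
\]
Since $\phi(\lambda)=1-\beta-\lambda(1-\alpha^k)/k$, Lemma~\ref{lem:matching}(c) shows that the right side is $O((1-\theta)^2m)+o(m)$. Thus $\theta(t(S)-|S|)\ge(1-\theta)|S|-O((1-\theta)^2m)-o(m)$. Choose $1-\theta$ close to a small multiple of $|S|/m$, from a finite grid whose mesh tends to zero slowly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Let $\omega\to\infty$ so slowly that all but $o(m)$ edges of $X'$ have a tree as their neighborhood of radius $\omega^3$ in the incidence graph. Let $\cA'$ consist of the cycles of $\cC'$ that share no corner with another cycle of $\cC'$. Let $\cA$ consist of the core cycles of $X$ that share no corner with another cycle of $\cC$, contain no far edge, and have all their ports on edges of $X'$ with such tree neighborhoods. By Lemma~\ref{lem:geometry}, any $o(m)$ edges meet only $o(m)$ of the $k$-cycles. Together with Proposition~\ref{prop:near}, this shows that with high probability $\cA'$ omits $o(m)$ cycles of $\cC'$ and $\cA$ omits $o(m)$ core cycles. All but $o(m)$ core edges then lie on cycles of $\cA$. Let $S$ be the set of edges on cycles of $\cA$ that do not belong to $X'$. We must show that $|S|=o(m)$.

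For $e\in S$, let $\gamma_e$ be the cycle formed by $e$ and a path of length at most $\omega$ in $\Gamma'$. Let $\mathcal Z$ be the span over $\mathbb F_2$ of these cycles and of $\partial C'$ for $C'\in\cC'$. Then
\begin{equation}\label{eq:dimupper}
\dim\mathcal Z\le|S|+|\cA'|+o(m).
\end{equation}
Every closed walk of length at most $3\omega$ in $S\cup X'\cup D$ through a port of a cycle of $\cA$ belongs to $\mathcal Z$. Indeed, adding cycles $\gamma_e$ turns it into a closed walk of length at most $3\omega^2$ in $\Gamma'$. The relevant part of $\Gamma'$ consists of cycles $\partial C'$ glued along edges in the pattern of a tree, so these span its cycle space.

An \emph{alternating cycle} is a cycle of $X\triangle X'$. For $e\in S$, put $\ell(e)=\ell$ if $e$ lies on an alternating cycle with $\ell\le\omega$ edges of $X$, all in $S$. Otherwise put $\ell(e)=\infty$. Put $\ell(e)=1$ for $e\in X\cap X'$, and $\ell(C)=\max_{e\in C}\ell(e)$ for $C\in\cA$. The alternating cycles with finite $\ell$ are disjoint, belong to $\mathcal Z$ and contain no corners. Their number is $\sum_{e\in S}1/\ell(e)$.

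Next consider the projection of $\mathcal Z$ onto the corner coordinates. It contains the corner sets of all cycles in $\cA$ and $\cA'$. Form a bipartite graph on $\cA\sqcup\cA'$ by joining cycles with a common corner. Call a component \emph{closed} if each of its corners is used on both sides. The corner sets in a component satisfy exactly one linear relation if it is closed, and none otherwise.

A closed component has the same number $a$ of cycles on each side. Only $o(m)$ components have $ka>\omega$. Suppose that $ka\le\omega$. The ports of the component are closed under both matchings, so all its edges have finite $\ell$. There are two cases.

Suppose that some $C\in\cA$ in the component has two edges on one alternating cycle. Walk between them along $\partial C$, and return along the alternating cycle. This element of $\mathcal Z$ projects to a nonempty proper subset $T$ of the corners of $C$. If $T=D(\cB)\triangle D(\cB')$ with $\cB\subseteq\cA$ and $\cB'\subseteq\cA'$, then $T$ is contained in $D(\cB)$ or disjoint from it. Hence $|T|=k\bigl||\cB|-|\cB'|\bigr|$, which is impossible. So $T$ is outside the span of the corner sets, and it restores the lost dimension.

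Otherwise, the edges of $X$ on any alternating cycle of the component lie on distinct cycles of $\cA$. Then $\ell(C)\le a$ throughout the component, and its contribution to $\sum_{C\in\cA}1/\ell(C)$ is at least $1$.

Different components use disjoint sets of corners. Consequently,
\[
\dim\mathcal Z\ge\sum_{e\in S}\frac1{\ell(e)}+|\cA|+|\cA'|-\sum_{C\in\cA}\frac1{\ell(C)}-o(m).
\]
Put $S_j=\{e\in S:\ell(e)>j\}$, so that $S_1=S$. Comparing with~\eqref{eq:dimupper} and using $1-1/\ell=\sum_{1\le j<\ell}1/(j(j+1))$, we obtain
\[
\sum_{j\ge1}\frac{t(S_j)-|S_j|}{j(j+1)}\le o(m).
\]
By Lemma~\ref{lem:expand}, the left side is at least $c|S|^2/(2m)-o(m)$. Hence $|S|=o(m)$.
\end{proof}

\appendix
\section{Proof of the preliminaries}\label{app}

In both models, any fixed set of $j$ edges is present with probability $(1+o(1))(d/n)^j$. For regular graphs with $d\to\infty$ and $d=o(n)$, this is proved in~\cite{KSV}. An \emph{ear} of length $l$ is a path with $l$ new edges and $l-1$ new vertices, attached at both ends to a given graph. Adding it multiplies the expected number of copies by $\Theta(d^l/n)=\Theta(d^{l-k+1})$. This factor is $O(1)$ for $l\le k-1$. It is $O(1/d)$ for a \emph{short} ear, meaning one with $l\le k-2$.

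\begin{proof}[Proof of Lemma~\ref{lem:geometry}]
Part (a) follows from Chernoff's inequality and the second moment method. For (b), a union of $j$ paths of length at most $k-1$ between two given vertices is built from ears of length at most $k-1$. So every fixed moment of the number of paths is bounded, and Markov's inequality with a union bound applies.

For (c), add the cycles of a bounded connected part of the incidence graph one at a time, each sharing an edge with an earlier one. If no short ear occurs, each cycle is attached along one edge, with all its other vertices new. Here we use that a graph built in this way contains no further $k$-cycle. Hence all other configurations have expected number $O(m/d)$. The counts of the tree-like configurations have the asymptotic means prescribed by $\mathbb T$, and variance $o(m^2)$. The method of moments gives local convergence.
\end{proof}

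\begin{proof}[Proof of Lemma~\ref{lem:false}]
The expected number of choices of $C$ is $O(m)$. If $C'$ shares two vertices with $C$, the whole configuration is built from $C$ by ears of length at most $k-1$. Otherwise $C'$ contributes a factor $O(d)$, and it suffices to find a short ear. Since $y$ separates $v$ from $w$ in $C\cup C'$, the path $P$ has a new edge. If it contributes no short ear, it is itself an ear. Then every cycle of $C\cup C'\cup P$ using an edge of $P$ has length at least $k+1$. So $C''$ has a new edge, and as it has two old edges, it contributes a short ear.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:deck}]
Every graph satisfying Lemma~\ref{lem:geometry} has probability at most $(d/n)^{(1-o(1))m}$. For $G(n,d/n)$ this is immediate. For regular graphs it holds because their number is $(n/d)^{(1+o(1))m}$, by the enumeration formula in~\cite{LW}. Numbering the edges adds entropy $\Ebb\sum_v\log((\deg v)!)=(2+o(1))m\log d$. Thus $H(X)\gtrsim mL$.

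A \emph{lasso} at $v$ is a cycle of length $l$ with a path of length $a\ge0$ joining it to $v$, where $l+2a\le k$. A breadth-first search shows that the ball at $v$ is the union of its lassos with pendant trees attached. These trees are determined by the degrees of the vertices at distance less than $r$ from $v$. Those degrees are given by the degree sequence in Theorem~\ref{thm:main}, and by $\Lambda$ in Theorem~\ref{thm:two}.

Call a lasso at $v$ \emph{plain} if it is a $k$-cycle that meets every other lasso at $v$ only in $v$ or in one edge at $v$. Lassos with fewer than $k$ edges have total expected number $O(d^{k-1})=O(n)$. If a $k$-cycle is not plain, its intersection with some other lasso is disconnected or has at least two edges. Adding that lasso multiplies the expected count by $O(d^k/n^2)$ or $O(d^{k-2}/n)$, and both are $O(1/d)$. So the expected number of lassos that are not plain is $O(n)$.

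List these lassos with their ports, together with the degree sequence, at cost $O(n\log n)$. Each corner at $v$ that is not used by a listed $k$-cycle at $v$ corresponds to one plain lasso. Up to isomorphism, we recover that lasso by joining the two corresponding neighbors of $v$ by a new path of length $k-2$. This determines every ball.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:matching}]
We use Theorem~3 of~\cite{BLS}. Suppose that bipartite graphs converge locally to the two-type unimodular Galton--Watson tree whose degree distributions have finite means and generating functions $f$ and $g$. Then the fraction of vertices of the first type missed by a maximum matching tends to
\[
\max_{0\le t\le1}\Bigl\{f\Bigl(1-\frac{g'(1-t)}{g'(1)}\Bigr)-\frac{f'(1)}{g'(1)}\bigl(1-g(1-t)-tg'(1-t)\bigr)\Bigr\}.
\]
Taking $f(y)=e^{\lambda(y-1)}$, $g(y)=(\mu+(1-\mu)y)^k$ and $x=1-(1-\mu)t$ proves (a).

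The ratio in~\eqref{eq:threshold}, as a function of $z$, is the mean of a $\operatorname{Poisson}(z)$ variable conditioned to be at least $2$. It is increasing and equals $z+z^2/(e^z-1-z)$, which is less than $k$ at $z=k-1$. Hence $z_k>k-1$. The function $z/(1-e^{-z})^{k-1}$ decreases until $e^z-1=(k-1)z$ and increases afterwards, so $z_k$ lies on its increasing branch. Since
\[
\Phi_0'(x)=\lambda(k-1)x^{k-2}\bigl(1-x-e^{-\lambda x^{k-1}}\bigr),
\]
the only possible maximizers are $0$ and $1-e^{-z}$, where $z$ is the largest solution of $z=\lambda(1-e^{-z})^{k-1}$. For $z>0$, the difference
\[
\Phi_0(1-e^{-z})-\Phi_0(0)=\frac zk(1-e^{-z})-\bigl(1-(1+z)e^{-z}\bigr)
\]
has the sign of $z-z_k$. This proves (b), and shows that $\alpha$ and $\phi$ are smooth for $\lambda>\lambda_k$. Differentiating $\Phi_0$ in $\lambda$ at $x=\alpha$ gives the formula for $\phi'$. Finally,
\[
(k-1)\lambda(1-\alpha)=\frac{(k-1)ze^{-z}}{(1-e^{-z})^{k-1}}\le\frac{(k-1)ze^{-z}}{1-(k-1)e^{-z}}<1,
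\]
because $(k-1)(1+z)e^{-z}<k(k-1)e^{1-k}<1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACGM} Ayre, Coja-Oghlan, Gao and M\"uller. The satisfiability threshold for random linear equations. \emph{Combinatorica} 40 (2020).
\bibitem{BLS} Bordenave, Lelarge and Salez. Matchings on infinite graphs. \emph{Probab. Theory Related Fields} 157 (2013); arXiv:1102.0712.
\bibitem{Chen} Chen. The second reconstruction transition for random graphs from 2-neighborhoods. arXiv:2611.07890.
\bibitem{CKPZ} Coja-Oghlan, Krzakala, Perkins and Zdeborov\'a. Information-theoretic thresholds from the cavity method. \emph{Adv. Math.} 333 (2018).
\bibitem{DD} Ding and Du. Matching recovery threshold for correlated random graphs. \emph{Ann. Statist.} 51 (2023).
\bibitem{DJM} Ding, Jiang and Ma. Shotgun threshold for sparse Erd\H os--R\'enyi graphs. arXiv:2208.09876.
\bibitem{DM} Dubois and Mandler. The 3-XORSAT threshold. \emph{Proc. FOCS} (2002).
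\bibitem{GM} Gaudio and Mossel. Shotgun assembly of Erd\H os--R\'enyi random graphs. \emph{Electron. Commun. Probab.} 27 (2022).
\bibitem{HMSZZ} Huang, Mossel, Sun, Zhang and Zhou. Shotgun assembly of random regular graphs. arXiv:1512.08473.
\bibitem{HT} Huang and Tikhomirov. Shotgun assembly of unlabeled Erd\H os--R\'enyi graphs. arXiv:2108.09636.
\bibitem{JKRS} Johnston, Kronenberg, Roberts and Scott. Shotgun assembly of random graphs. \emph{Probab. Theory Related Fields} (2025); arXiv:2211.14218.
\bibitem{KSV} Kim, Sudakov and Vu. Small subgraphs of random regular graphs. \emph{Discrete Math.} 307 (2007).
\bibitem{LW} Liebenau and Wormald. Asymptotic enumeration of graphs by degree sequence, and the degree sequence of a random graph. \emph{J. Eur. Math. Soc.} 26 (2024).
\bibitem{LP} Linial and Peled. On the phase transition in random simplicial complexes. \emph{Ann. of Math.} 184 (2016).
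\bibitem{Mon} Montanari. Estimating random variables from random sparse observations. \emph{Eur. Trans. Telecommun.} 19 (2008).
\bibitem{MR} Mossel and Ross. Shotgun assembly of labeled graphs. arXiv:1504.07682.
\bibitem{Peled} Peled. On the $d$-rigidity phase transition in random graphs. arXiv:2605.25711.
\bibitem{PS} Pittel and Sorkin. The satisfiability threshold for $k$-XORSAT. \emph{Combin. Probab. Comput.} 25 (2016).
\bibitem{WXY} Wu, Xu and Yu. Settling the sharp reconstruction thresholds of random graph matching. \emph{IEEE Trans. Inform. Theory} 68 (2022).
\end{thebibliography}
\end{document}
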